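\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\co}{\,\widehat{\otimes}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoa}{Theorem A}
\newtheorem*{theob}{Theorem B}
\newtheorem*{theorec}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

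\begin{document}

\title[Periods, Galois descent, and $(\varphi,\Gamma)$-modules]{Periods, Galois descent, and $(\varphi,\Gamma)$-modules on the character variety}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{11F; 11S; 14G; 46S}

\begin{abstract}
Berger, Schneider, and Xie have shown that $L$-analytic $(\varphi,\Gamma)$-modules over the Robba ring of the Lubin-Tate disk are equivalent to those over the Robba ring of the character variety of $o_L$. Their proof uses Sen theory in families and the structure of locally analytic vectors in completed $p$-adic Lie extensions. We give an elementary proof. On a closed annulus, an $L$-analytic action of $o_L^\times$ extends to a neighbourhood of $1$ in $\Cp^\times$. Letting a rescaled Lubin-Tate period act turns the descent from $\Cp$ to $L$ into a finite Galois descent. A Baire category argument then produces finitely many global generators.
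\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Cyclotomic $(\varphi,\Gamma)$-modules live near the boundary of the $p$-adic open unit disk. When $\Qp$ is replaced by a finite extension $L$, two rigid varieties over $L$ can take the place of this disk. One is the open unit disk $\fB$, viewed as the generic fibre of a Lubin-Tate group $LT$. The other is the variety $\fX$ of locally $L$-analytic characters of $o_L$. The ring $o_L$ acts on both, and we write $[a]$ for the action of $a \in o_L$ on $\fB$. Let $\tau : G_L \to o_L^\times$ be the character of the Tate module of the Cartier dual of $LT$. The two varieties are related by the following theorem of Schneider and Teitelbaum (\cite{ST} \S3, in particular Thm.\ 3.6 and Cor.\ 3.8).

\begin{theorec}
There is an $o_L$-equivariant isomorphism $\kappa : \fB_{/\Cp} \to \fX_{/\Cp}$ of rigid varieties such that $\sigma(\kappa(z)) = \kappa([\tau(\sigma)](\sigma z))$ for all $\sigma \in G_L$ and $z \in \fB(\Cp)$. The value at $1$ of the character $\kappa(z)$ is a power series $1 + \Omega z + \ldots$ with $\Omega \in \Cp^\times$, and $\sigma(\Omega) = \tau(\sigma)\Omega$ for all $\sigma \in G_L$.
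\end{theorec}

In particular, the Robba rings $\RR_L(\fB)$ and $\RR_L(\fX)$ are the rings of invariants of two actions of $G_L$ on a single ring $\RR_{\Cp}(\fB) = \RR_{\Cp}(\fX)$, and these actions differ by a twist. In general, suppose that $W$ carries commuting actions of $G_L$ and of $\Gamma_L := o_L^\times$, the latter denoted by $\rho$. For a character $\eta : G_L \to \Gamma_L$ we write $W[\eta]$ for $W$ with the new Galois action $\sigma \mapsto \rho(\eta(\sigma)) \circ \sigma$. Given $(\varphi_L,\Gamma_L)$-modules $M$ over $\RR_L(\fB)$ and $N$ over $\RR_L(\fX)$, put
\begin{equation*}
  M_\fX := \big(\RR_{\Cp}(\fB) \otimes_{\RR_L(\fB)} M\big)[\tau^{-1}]^{G_L}
  \quad\text{and}\quad
  N_\fB := \big(\RR_{\Cp}(\fX) \otimes_{\RR_L(\fX)} N\big)[\tau]^{G_L} \ .
\end{equation*}
Here $\Gamma_L$ acts diagonally on the tensor products and, before the twist, $G_L$ acts on the first factor. The purpose of this note is to give a short proof of the main theorem of Berger, Schneider, and Xie (\cite{BSX} Thm.\ A).

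\begin{theoa}
The constructions $M \mapsto M_\fX$ and $N \mapsto N_\fB$ are quasi-inverse equivalences between the category of $L$-analytic $(\varphi_L,\Gamma_L)$-modules over $\RR_L(\fB)$ and the category of $L$-analytic $(\varphi_L,\Gamma_L)$-modules over $\RR_L(\fX)$.
\end{theoa}

We also deduce its companion (\cite{BSX} Thm.\ B). As in that paper, the last assertion is obtained from Berger's theorem over $\fB$.

\begin{theob}
These equivalences respect the degree and the property of being \'etale. Consequently, the category of \'etale $L$-analytic $(\varphi_L,\Gamma_L)$-modules over $\RR_L(\fX)$ is equivalent to the category of $L$-linear $L$-analytic representations of $G_L$.
\end{theob}

The difficulty in Theorem A is to show that the twisted action has enough invariants. The only earlier proof that we know of is the original one. Over each closed annulus it applies the Colmez-Sen-Tate method of \cite{BC08} to construct a Sen operator. It then shows that this operator vanishes, using the results of \cite{BC16} on locally analytic vectors and distinguishing two cases according to the relative position of the cyclotomic and the Lubin-Tate tower. The local invariants are glued on a quasi-Stein neighbourhood of the boundary of $\fX$, a theorem of Gruson gives finite generation, and the Colmez-Sen-Tate method is used again for the Frobenius.

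Our proof rests on one formula. Over a closed annulus, an $L$-analytic action is given near $1$ by $\rho(u) = \exp(\log(u)\nabla)$ for a bounded operator $\nabla$, and the right hand side makes sense for all $u \in \Cp^\times$ close to $1$. Take $u = \Omega/a$, where $a$ is algebraic over $L$ and close to $\Omega$. For every $\sigma$ which fixes $a$ we then have
\begin{equation*}
  \rho(\tau(\sigma)^{-1}) \circ \sigma = \rho(u) \circ \sigma \circ \rho(u)^{-1} \ .
\end{equation*}
So on an open subgroup of $G_L$ the twisted action is conjugate to the original one, and only a finite Galois descent remains (Prop.\ \ref{twist}). To pass to the open annulus we choose, for a module of rank $d$, a family of $2d$ invariant sections which spans every fibre (Prop.\ \ref{descent}). Apart from the theorem recalled above and basic functional analysis, the proof of Theorem A uses only the Ax-Sen-Tate theorem and Kiehl's Theorem B for an annulus. It needs no Sen theory, no locally analytic vectors, no further geometry of $\fX$, and no nuclearity or compactoidness. We do not treat the results of \cite{BSX} on modules which are not $L$-analytic or on filtered $\varphi_L$-modules.

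The device of correcting a period by an algebraic approximation is not new. The closest earlier work is that of Schmidt (\cite{Sch} Lemmas 4.1 and 4.2), who follows an unpublished note of Schneider and Teitelbaum. He uses the automorphism $\exp_{LT}((a/\Omega)\log_{LT}(Z))$ to show that the affinoids in a covering of $\fX$ become disks over finite extensions of $L$. Prop.\ \ref{twist} extends this from the functions on a closed disk to any $L$-analytic Banach space. Exponential series of the same kind, for the conjugates of the Lubin-Tate character, occur in the proof of \cite{Ber13} Thm.\ 4.2 (where an analogous argument is attributed to Xie) and in \cite{BC16} \S4. The one dimensional case of Prop.\ \ref{twist} is \cite{BSX} Lemma 3.3.3. What we add is that this device proves Theorem A itself. Our use of Baire's theorem is modelled on \cite{BSX} Lemma 1.1.3, which concerns ideals. The norm estimates in sections \ref{sec:lie} and \ref{sec:models} are standard (compare \cite{KR} \S2.1 and \cite{BSX} \S2.3), and we include their proofs. No result of \cite{BSX} is used.

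\subsection*{Notations and preliminaries}

As in \cite{BSX}, $L \subseteq \Cp$ is a finite Galois extension of $\Qp$, although the Galois assumption plays no role in the proof of Theorem A. We normalize the absolute value by $|p| = p^{-1}$, and we put $G_F := \Gal(\overline{L}/F)$ for a finite extension $F/L$. The group $LT$ is attached to a prime element $\pi_L \in o_L$ and has the coordinate $Z$. Its endomorphisms are the series $[a](Z) = \exp_{LT}(a \log_{LT}(Z)) \in o_L[[Z]]$, and $\log_{LT}$ converges on $\fB$. All radii lie in $(0,1) \cap p^\QQ$.

Every $L$-Banach space $V$ has a Banach basis, i.e., is topologically isomorphic to a space of families in $L$ tending to zero (\cite{NFA} Prop.\ 10.1). The Ax-Sen-Tate theorem $\Cp^{G_F} = F$ (\cite{Ax}) therefore gives
\begin{equation}\label{f:AST}
  (\Cp \co_L V)^{G_F} = F \otimes_L V \qquad\text{for any finite extension $F/L$.}
\end{equation}
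We fix a Banach basis $(c_i)_{i \geq 0}$ of $\Cp$ over $L$ with $c_0 = 1$.

A finitely generated projective module over one of our topological rings always carries its canonical topology, which is its topology as a direct summand of a finite free module. A map between such modules which is semilinear for a continuous ring homomorphism is continuous. If $G_L$ acts on a ring $R$ and $Q$ is a finitely generated projective module over $A := R^{G_L}$, then
\begin{equation}\label{f:inv}
  (R \otimes_A Q)^{G_L} = Q \ .
\end{equation}
If $A$ has the topology induced by $R$, then $Q$ has the topology induced by $R \otimes_A Q$. Both statements reduce at once to the case $Q = A$.

\section{The Robba rings and $L$-analytic actions}

\subsection{The two Galois actions}\label{sec:rings}

Let $\fY$ be $\fB$ or $\fX$. It has an increasing admissible covering by affinoids $\fY(s)$, where $\fB(s)$ is the closed disk of radius $s$ and $\fX(s)$ consists of the characters $\chi$ with $|\chi - 1| \leq s$. For $K = L$ or $\Cp$, the Robba ring $\RR_K(\fY)$ is by definition the locally convex inductive limit of the Fr\'echet algebras $\mathcal{O}_K(\fY \setminus \fY(s))$. A nonzero $a \in o_L$ acts on $\fY$ by a finite morphism, and hence on $\RR_K(\fY)$ by a continuous endomorphism. The endomorphism given by $\pi_L$ is called $\varphi_L$.

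For an interval $I = [s,s']$ let $\RR^I$ be the Banach algebra of Laurent series over $\Cp$ which converge for $|Z| \in I$, with the supremum norm
\begin{equation*}
  \Big\| \sum_{n \in \ZZ} f_n Z^n \Big\|_I = \max_{n \in \ZZ,\, t \in I} |f_n| t^n \ .
\end{equation*}
We put
\begin{equation*}
  \RR^r := \mathcal{O}_{\Cp}(\fB \setminus \fB(r)) = \varprojlim_{I \subseteq (r,1)} \RR^I
  \qquad\text{and}\qquad
  \RR := \RR_{\Cp}(\fB) = \bigcup_r \RR^r \ .
\end{equation*}
These rings are integral domains, and the restriction maps between them are injective. Since $|[\gamma](z)| = |z|$ for $\gamma \in \Gamma_L$, the group $\Gamma_L$ acts on all of them, isometrically on $\RR^I$. This action commutes with the action of $G_L$ on the coefficients, which we call the \emph{$\fB$-action}. The twist of the $\fB$-action by $\tau^{-1}$ is called the \emph{$\fX$-action}. Let $\RR_L^r(\fY)$ be the closed subring of $\RR^r$ fixed by the $\fY$-action.

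\begin{lemma}\label{rings}
The isomorphism $\kappa$ identifies $\RR_{\Cp}(\fX)$ with $\RR[\tau^{-1}]$, compatibly with the actions of $G_L$ and $o_L \setminus \{0\}$. For both choices of $\fY$ we have $\RR_L(\fY) = \varinjlim_r \RR_L^r(\fY)$ as locally convex spaces.
\end{lemma}
\begin{proof}
The $\fX(s)_{/\Cp}$ and the $\kappa(\fB(r)_{/\Cp})$ form two increasing admissible affinoid coverings of $\fX_{/\Cp}$. Each member of one is therefore contained in a member of the other. Hence the inductive systems $(\mathcal{O}_{\Cp}(\fX \setminus \fX(s)))_s$ and $(\RR^r)_r$ are interlaced by continuous restriction maps. By the formula for $\sigma(\kappa(z))$, these maps carry the natural Galois action on the first system to the $\fX$-action on the second. It remains to take invariants. Indeed, \eqref{f:AST} applied to an admissible affinoid covering shows that $\mathcal{O}_L(\fY \setminus \fY(s)) = \mathcal{O}_{\Cp}(\fY \setminus \fY(s))^{G_L}$, with the induced topology.
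\end{proof}

\subsection{The action of $\Lie(\Gamma_L)$ on Banach spaces}\label{sec:lie}

Let $W$ be a $\Cp$-Banach space with an action $\rho$ of $\Gamma_L$ by bounded linear operators such that, in the operator norm,
\begin{equation}\label{f:norm}
  \|\rho(\gamma) - 1\| \longrightarrow 0 \qquad\text{for $\gamma \to 1$.}
\end{equation}
For sufficiently small $x \in L$ we have $\|\rho(e^x) - 1\| < p^{-1/(p-1)}$. The identity $\rho(e^{tx}) = \exp(t \log \rho(e^x))$ then holds for integers $t \geq 0$, and by continuity for all $t \in \Zp$. Hence the limit
\begin{equation*}
  \nabla_x := \lim_{\Zp \ni t \to 0} \frac{\rho(e^{tx}) - 1}{t}
\end{equation*}
exists in the operator norm and satisfies $\rho(e^x) = \exp(\nabla_x)$. Rescaling $t$ shows that the limit exists for every $x \in L = \Lie(\Gamma_L)$.

\begin{definition}
The Banach space $W$ is called $L$-analytic if \eqref{f:norm} holds and $\nabla_x = x \nabla_1$ for all $x \in L$.
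\end{definition}

In this case we have
\begin{equation}\label{f:exp}
  \rho(\gamma) = \exp(\log(\gamma) \nabla_1) \qquad\text{for all $\gamma \in \Gamma_L$ close to $1$.}
\end{equation}

\begin{lemma}\label{annulus}
The Banach space $\RR^I$ is $L$-analytic.
\end{lemma}
\begin{proof}
The coefficients of $v_\gamma := [\gamma](Z)/Z \in o_L[[Z]]^\times$ are polynomials in $\gamma$ and are bounded by $1$. Since $\max I < 1$, it follows that $\|v_\gamma - 1\|_I \to 0$ for $\gamma \to 1$. For $n \in \ZZ$ we have $\gamma(Z^n) - Z^n = (v_\gamma^n - 1)Z^n$, and $v_\gamma - 1$ divides $v_\gamma^n - 1$ in $o_L[[Z]]$. So the operator norm of $\gamma - 1$ is at most $\|v_\gamma - 1\|_I$, which proves \eqref{f:norm}.

The operator $\nabla_x - x\nabla_1$ is a continuous $\Cp$-linear derivation of $\RR^I$, hence of the form $h \frac{d}{dZ}$. It kills $\log_{LT}$, because $\log_{LT} \circ [\gamma] = \gamma \cdot \log_{LT}$. Therefore $h = 0$.
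\end{proof}

\subsection{$(\varphi_L,\Gamma_L)$-modules and their models}\label{sec:models}

In this section we fix $\fY$ and abbreviate $S := \RR_L(\fY)$ and $S^r := \RR_L^r(\fY)$. The Laurent coefficients are continuous maps $S \to \Cp$, so $S$ is Hausdorff. The following definition is that of \cite{BSX}.

\begin{definition}
A $(\varphi_L,\Gamma_L)$-module over $S$ is a finitely generated projective $S$-module $M$ with a continuous semilinear action of $o_L \setminus \{0\}$, such that the action $\varphi_M$ of $\pi_L$ induces a bijection $S \otimes_{S,\varphi_L} M \to M$. It is $L$-analytic if the operators $\nabla_x m := \lim_{\Zp \ni t \to 0} (e^{tx}(m) - m)/t$ satisfy $\nabla_x = x \nabla_1$ for all $x \in L$.
\end{definition}

We will see that these limits always exist. Since $\varphi_M$ is automatically continuous, the continuity condition only concerns $\Gamma_L$. Our aim is to translate continuity and $L$-analyticity into statements about Banach spaces.

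\begin{lemma}\label{compact}
Every continuous map $f : \Gamma_L \to S$ is a continuous map into $S^r$ for some $r$.
\end{lemma}
\begin{proof}
Write $f(\gamma) = \sum_n f_n(\gamma) Z^n$. The functions $f_n$ are continuous, and we put $b_n := \max_\gamma |f_n(\gamma)|$. Let $(w_n)_{n \in \ZZ}$ be nonnegative real numbers such that $\sup_n w_n t^{-n} < \infty$ for all $t < 1$ close to $1$. The seminorm $\sum_n g_n Z^n \mapsto \sup_n |g_n| w_n$ is continuous on every $S^r$, and hence on $S$. It is bounded on the compact set $f(\Gamma_L)$, which means that $\sup_n b_n w_n < \infty$.

First take $w_n = s^n$ for $n \geq 0$ and $w_n = 0$ for $n < 0$, where $s < 1$ is arbitrary. We find that $b_n t^n \to 0$ for $n \to +\infty$ and every $t < 1$. Next we claim that $\limsup_{n \to +\infty} b_{-n}^{1/n} < 1$. Otherwise there is an infinite set $J$ of positive integers with $b_{-n} > 0$ for $n \in J$ and $\liminf_{n \in J} b_{-n}^{1/n} \geq 1$. Taking $w_{-n} = n/b_{-n}$ for $n \in J$ and all other weights zero then gives a contradiction.

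So there is an $r$ such that $b_n t^n \to 0$ for $|n| \to \infty$ whenever $r < t < 1$. The series $\sum_n f_n(\gamma) Z^n$ then converges in $\RR^r$ uniformly in $\gamma$, and its sum lies in $S \cap \RR^r = S^r$.
\end{proof}

Let $M$ be a finitely generated projective $S$-module with a semilinear $\Gamma_L$-action. A \emph{model} of $M$ is a $\Gamma_L$-stable finitely generated projective $S^r$-submodule $M^r$, for some $r$, such that $S \otimes_{S^r} M^r = M$ and such that the orbit maps $\Gamma_L \to M^r$ are continuous. Given a model, we put
\begin{equation*}
  P^r := \RR^r \otimes_{S^r} M^r \qquad\text{and}\qquad P^I := \RR^I \otimes_{S^r} M^r \quad\text{for $I \subseteq (r,1)$.}
\end{equation*}
On these spaces $\Gamma_L$ acts diagonally, and $G_L$ acts through the $\fY$-action on the first factor. The two actions commute, and $P^r = \varprojlim_I P^I$. For $s \geq r$ the module $M^s := S^s \otimes_{S^r} M^r$ is again a model. It embeds into each $P^I$ with $I \subseteq (s,1)$, and these embeddings define its Fr\'echet topology. Finally $M$ is the locally convex inductive limit of the $M^s$. All this follows from Lemmas \ref{rings} and \ref{annulus} by writing $M^r$ as a direct summand of a free module.

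\begin{proposition}\phantomsection\label{models}
\begin{itemize}
  \item[i.] The $\Gamma_L$-action on $M$ is continuous if and only if $M$ has a model.
  \item[ii.] If $M^r$ is a model, then the operators $\nabla_x$ on $M$ exist. They satisfy $\nabla_x = x\nabla_1$ for all $x \in L$ if and only if $P^I$ is $L$-analytic for all $I \subseteq (r,1)$.
\end{itemize}
\end{proposition}
\begin{proof}
Suppose that the action is continuous. Write $M = \Pi S^n$ for an idempotent matrix $\Pi$ with columns $e_1, \ldots, e_n$. By Lemma \ref{compact} there is an $r$ such that the $\gamma \mapsto \gamma(e_k)$ are continuous maps into $(S^r)^n$. In particular $\Pi$ has entries in $S^r$. The formula $\gamma(\sum_k f_k e_k) = \sum_k \gamma(f_k)\gamma(e_k)$ and Lemma \ref{annulus} show that $\Pi (S^r)^n = M \cap (S^r)^n$ is a model.

Now let $M^r$ be any model, and write it as $\Pi(S^r)^n$ in the same way. We equip $P^I \subseteq (\RR^I)^n$ with the maximum norm. An element $w = (w_k)_k \in P^I$ satisfies $w = \sum_k w_k e_k$, so that
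\begin{equation*}
  \gamma(w) - w = \sum_k (\gamma(w_k) - w_k)\,\gamma(e_k) + \sum_k w_k\,(\gamma(e_k) - e_k) \ .
\end{equation*}
By Lemma \ref{annulus} and the continuity of $\gamma \mapsto \gamma(e_k)$, the operators $\gamma$ on $P^I$ are uniformly bounded and satisfy \eqref{f:norm}. Hence $\Gamma_L$ acts equicontinuously on each $M^s$. If $\Lambda \subseteq M$ is an open lattice, then $\bigcap_\gamma \gamma(\Lambda)$ meets each $M^s$ in an open lattice, and so is open. Thus $\Gamma_L$ acts equicontinuously on $M$. As the orbit maps are continuous, so is the action. This proves i.

For $m \in M^s$ the quotients $(e^{tx}(m) - m)/t$ converge in each $P^I$ with $I \subseteq (s,1)$, hence in $M^s$, and hence in $M$. So $\nabla_x$ exists on $M$, and on $M^s$ it agrees with the operator $\nabla_x$ of $P^I$. In particular, $\nabla_x - x\nabla_1$ vanishes on $M$ if it vanishes on all $P^I$. Conversely, this operator is $\RR^I$-linear on $P^I$, by the Leibniz rule and Lemma \ref{annulus}. So it vanishes on $P^I$ as soon as it kills the generators $e_k \in M^r$.
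\end{proof}

\section{Descent of $(\varphi_L,\Gamma_L)$-modules}

\subsection{An application of the period $\Omega$}\label{sec:twist}

Let $W$ be a $\Cp$-Fr\'echet space on which $G_L$ acts by continuous semilinear automorphisms.

\begin{definition}
The space $W$ is called split if every $w \in W$ has a unique expansion $w = \sum_{i \geq 0} c_i w_i$ with $w_i \in W^{G_L}$ and $w_i \to 0$. In this case we put $E(w) := w_0$.
\end{definition}

For a Banach space this says that $\Cp \co_L W^{G_L} \to W$ is bijective, and hence a topological isomorphism. The uniqueness of the expansion has the following immediate consequences.
\begin{itemize}
  \item[--] A continuous $G_L$-equivariant $\Cp$-linear map between split spaces acts on expansions term by term. In particular it commutes with $E$, and it is injective if it is injective on invariants.
  \item[--] Finite direct sums, equivariant topological direct summands, and countable projective limits of split spaces are split.
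  \item[--] The map $E : W \to W^{G_L}$ is $L$-linear, and it is the identity on $W^{G_L}$ since $c_0 = 1$.
\end{itemize}

\begin{proposition}\label{twist}
Let $W$ be a split $\Cp$-Banach space with an $L$-analytic action $\rho$ of $\Gamma_L$ which commutes with $G_L$, and let $\eta = \tau^{\pm 1}$; then $W[\eta]$ is split.
\end{proposition}
\begin{proof}
For a sufficiently small $\varepsilon > 0$ the formula
\begin{equation*}
  \rho(u) := \exp(\log(u)\nabla_1)
\end{equation*}
defines an action on $W$ of the group $H := \{u \in \Cp^\times : |u - 1| \leq \varepsilon\}$. By \eqref{f:exp} we may assume that it agrees with the given action on $H \cap \Gamma_L$. The operator $\nabla_1$ commutes with $G_L$, because its defining difference quotients do. As each $\sigma \in G_L$ is continuous and semilinear, we obtain
\begin{equation*}
  \sigma \circ \rho(u) = \rho(\sigma(u)) \circ \sigma \qquad\text{for all $u \in H$.}
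\end{equation*}

The element $\omega := \Omega^{\mp 1}$ satisfies $\eta(\sigma) = \omega/\sigma(\omega)$. Since $\overline{L}$ is dense in $\Cp$, there are a finite Galois extension $F/L$ and an $a \in F^\times$ such that $u := \omega/a$ lies in $H$. For $\sigma \in G_F$ we have $\eta(\sigma) = u/\sigma(u) \in H \cap \Gamma_L$, and therefore
\begin{equation*}
  \rho(\eta(\sigma)) \circ \sigma \circ \rho(u) = \rho(u/\sigma(u)) \circ \rho(\sigma(u)) \circ \sigma = \rho(u) \circ \sigma \ .
\end{equation*}
This says that $\rho(u) : W \to W[\eta]$ is a $G_F$-equivariant isomorphism of $\Cp$-Banach spaces.

Since $W$ is split, \eqref{f:AST} gives $W = \Cp \co_F W^{G_F}$. Applying $\rho(u)$ we get $W[\eta] = \Cp \co_F W[\eta]^{G_F}$. Galois descent for $F/L$, which is valid for vector spaces of any dimension, gives $W[\eta]^{G_F} = F \otimes_L W[\eta]^{G_L}$. This identity is topological by the open mapping theorem. Hence $W[\eta] = \Cp \co_L W[\eta]^{G_L}$.
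\end{proof}

\begin{corollary}\label{rings-split}
The rings $\RR^I$ and $\RR^r$ are split for the $\fB$-action and for the $\fX$-action.
\end{corollary}
\begin{proof}
The closed annulus is an affinoid over $L$, so $\RR^I$ is split for the $\fB$-action by \eqref{f:AST}. It is split for the $\fX$-action by Lemma \ref{annulus} and Prop.\ \ref{twist}. For $\RR^r$ we pass to the projective limit.
\end{proof}

\subsection{Descent on an open annulus}\label{sec:descent}

Let $R := \RR^r$, equipped with either of the two Galois actions, and let $A := R^{G_L}$. By a point we mean a $z \in \Cp$ with $r < |z| < 1$. For a finitely generated projective $R$-module $P$ and an element $x \in P$ we write $P(z)$ for the fibre at $z$ and $x(z) \in P(z)$ for the value of $x$. We use two classical facts.
\begin{itemize}
  \item[a.] A nonzero $x \in P$ vanishes at only countably many points. Indeed, $P$ is a direct summand of a free module, and a nonzero function has finitely many zeros on each closed annulus.
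  \item[b.] A homomorphism of finitely generated projective $R$-modules which is surjective on every fibre is surjective. Indeed, the associated map of coherent sheaves is surjective by Nakayama's lemma, and coherent sheaves on an open annulus have no higher cohomology (\cite{Kie} Satz 2.4).
\end{itemize}

\begin{proposition}\label{descent}
Let $P$ be a finitely generated projective $R$-module with a semilinear $G_L$-action for which it is split; then $P^{G_L}$ is a finitely generated projective $A$-module, and the map $R \otimes_A P^{G_L} \to P$ is bijective.
\end{proposition}
\begin{proof}
Let $d$ be the rank of $P$. The $\Cp$-span of $P^{G_L}$ is dense in $P$, so the image of $P^{G_L}$ spans each fibre $P(z)$.

We claim that for any countable set $T$ of points there are $x_1, \ldots, x_d \in P^{G_L}$ whose values form a basis of $P(z)$ for all $z \in T$. Suppose that $x_1, \ldots, x_{k-1}$, with $k \leq d$, are linearly independent at all $z \in T$. For each such $z$, the $x \in P^{G_L}$ for which $x(z)$ lies in the span of $x_1(z), \ldots, x_{k-1}(z)$ form a proper closed subspace of the $L$-Fr\'echet space $P^{G_L}$. By Baire's theorem we can choose $x_k$ outside all these subspaces. This proves the claim.

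We first apply the claim to a single point. The resulting $x_1, \ldots, x_d$ form a basis of every fibre outside the set $T$ of zeros of $x_1 \wedge \ldots \wedge x_d$, which is countable by a. Applying the claim to $T$ we obtain $d$ further invariant elements. Together these $2d$ elements define a $G_L$-equivariant $R$-linear map
\begin{equation*}
  \alpha : R^{2d} \longrightarrow P \ ,
\end{equation*}
which is surjective by b. Let $\beta$ be an $R$-linear section of $\alpha$. The space $R^{2d}$ is split by Cor.\ \ref{rings-split}, and $E$ commutes with $\alpha$ and with multiplication by elements of $A$. So $E \circ \beta : P^{G_L} \to A^{2d}$ is $A$-linear, and for $x \in P^{G_L}$ we have
\begin{equation*}
  \alpha(E(\beta(x))) = E(\alpha(\beta(x))) = E(x) = x \ .
\end{equation*}
Hence $P^{G_L}$ is a direct summand of $A^{2d}$.

It follows that $R \otimes_A P^{G_L}$ is an equivariant direct summand of $R^{2d}$. It is therefore split, and its invariants are $P^{G_L}$. The map $R \otimes_A P^{G_L} \to P$ is injective because it is injective on invariants. It is surjective because its image contains that of $\alpha$.
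\end{proof}

\subsection{The equivalence of categories}\label{sec:equiv}

We treat both directions at once. Let $(\fY,\fY',\eta)$ be either $(\fB,\fX,\tau^{-1})$ or $(\fX,\fB,\tau)$, so that the $\fY'$-action is the twist of the $\fY$-action by $\eta$. We write $S$, $S^r$ for the rings attached to $\fY$ and $S'$, $S'^{\,r}$ for those attached to $\fY'$. By Lemma \ref{rings}, both functors of Theorem A are given by
\begin{equation*}
  M \longmapsto M' := (\RR \otimes_S M)[\eta]^{G_L} \ .
\end{equation*}
The diagonal action of $o_L \setminus \{0\}$ commutes with the twisted Galois action, so it preserves the $S'$-module $M'$.

\begin{theorem}\label{main}
If $M$ is an $L$-analytic $(\varphi_L,\Gamma_L)$-module over $S$, then $M'$ is an $L$-analytic $(\varphi_L,\Gamma_L)$-module over $S'$, and the natural map
\begin{equation}\label{f:comparison}
  \RR \otimes_{S'} M' \longrightarrow (\RR \otimes_S M)[\eta]
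\end{equation}
is an isomorphism compatible with the actions of $G_L$ and $o_L \setminus \{0\}$.
\end{theorem}
\begin{proof}
By Prop.\ \ref{models} there is a model $M^r$ of $M$, and the associated Banach spaces $P^I$ are $L$-analytic. Each $P^I$ is a $G_L$-equivariant direct summand of some $(\RR^I)^n$, so it is split by Cor.\ \ref{rings-split}. By Prop.\ \ref{twist} the $P^I[\eta]$ are split, and so is their projective limit $P^r[\eta]$. The Galois action on $P^r[\eta]$ is semilinear for the $\fY'$-action on $\RR^r$. Prop.\ \ref{descent} now shows that $Q := P^r[\eta]^{G_L}$ is finitely generated projective over $S'^{\,r}$ and that
\begin{equation}\label{f:level}
  \RR^r \otimes_{S'^{\,r}} Q = P^r[\eta] \ .
\end{equation}
Extending scalars gives $\RR \otimes_{S'^{\,r}} Q = (\RR \otimes_S M)[\eta]$. Taking invariants and using \eqref{f:inv} we get $M' = S' \otimes_{S'^{\,r}} Q$. Hence $M'$ is finitely generated projective and \eqref{f:comparison} is bijective. The compatibility with the actions is clear.

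By \eqref{f:level} the canonical topology of $Q$ is induced by that of $P^r$. So the orbit maps $\Gamma_L \to Q$ are continuous, and $Q$ is a model of $M'$. Again by \eqref{f:level}, the Banach spaces attached to this model are the same $P^I$ with the same $\Gamma_L$-action. By Prop.\ \ref{models} the action on $M'$ is continuous and $L$-analytic.

Finally, the linearized Frobenius $S' \otimes_{S',\varphi_L} M' \to M'$ is a map of finitely generated projective $S'$-modules. By \eqref{f:comparison} its base change to $\RR$ coincides with the base change of $S \otimes_{S,\varphi_L} M \to M$, and so is bijective. Taking invariants and using \eqref{f:inv} shows that the map itself is bijective.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Thm.\ \ref{main} both functors take values in the asserted categories. By \eqref{f:comparison} and \eqref{f:inv}, their composite in either order is
\begin{equation*}
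  (\RR \otimes_{S'} M')[\eta^{-1}]^{G_L} \cong (\RR \otimes_S M)^{G_L} = M \ .
\end{equation*}
This isomorphism is natural in $M$ and respects the action of $o_L \setminus \{0\}$.
\end{proof}

\subsection{Degrees and \'etale modules}\label{sec:etale}

The degree is defined for free modules, so we first recover the freeness theorem of \cite{BSX} \S3.3. As there, we reduce it to the case of rank one. The reduction is a version of the Steinitz-Serre splitting argument.

\begin{lemma}\label{steinitz}
In the situation of Prop.\ \ref{descent}, with $P$ of rank $d \geq 1$, we have $P^{G_L} \cong A^{d-1} \oplus \bigwedge^d P^{G_L}$.
\end{lemma}
\begin{proof}
Suppose that $d \geq 2$. Choose $x \in P^{G_L}$ and a point $z_0$ with $x(z_0) \neq 0$. By Baire's theorem there is a $y \in P^{G_L}$ with $y(z_0) \notin \Cp\, x(z_0)$ which vanishes at no zero of $x$. The set of zeros of $x \wedge y$ is countable, and at each of them $x + ty$ vanishes for at most one $t \in L$. Since $L$ is uncountable, some $v = x + ty$ vanishes nowhere. By fact b., applied to evaluation at $v$, there is a $\lambda \in \Hom_R(P,R)$ with $\lambda(v) = 1$. Then $E \circ \lambda : P^{G_L} \to A$ is $A$-linear and sends $v$ to $1$, so that $P^{G_L} = Av \oplus Q$ for some $Q$. The module $R \otimes_A Q$ is split of rank $d-1$, with invariants $Q$. By induction $P^{G_L} \cong A^{d-1} \oplus Q_1$ with $Q_1$ of rank one, and then $Q_1 \cong \bigwedge^d P^{G_L}$.
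\end{proof}

\begin{proposition}\label{free}
Every $L$-analytic $(\varphi_L,\Gamma_L)$-module over $\RR_L(\fB)$ or over $\RR_L(\fX)$ is free.
\end{proposition}
\begin{proof}
The ring $\RR_L(\fB)$ is a Bezout domain (\cite{Laz}), which settles the first case. In the second case the module is of the form $M_\fX$, of rank $d \geq 1$ say. By Lemma \ref{steinitz} and the proof of Thm.\ \ref{main} it suffices to show that $\bigwedge^d M_\fX$ is free. By \eqref{f:comparison} and \eqref{f:inv} this module is $(\bigwedge^d M)_\fX$. Now $\bigwedge^d M$ has the model $\bigwedge^d M^r$, and by the Leibniz rule it is an $L$-analytic $(\varphi_L,\Gamma_L)$-module of rank one. According to \cite{FX} Prop.\ 1.9, a $(\varphi_L,\Gamma_L)$-module of rank one over $\RR_L(\fB)$ has a basis $m$ on which $o_L \setminus \{0\}$ acts through a continuous character with values in $L^\times$. The line $\Cp m$ is split and $L$-analytic. By Prop.\ \ref{twist} its twist by $\tau^{-1}$ contains a nonzero invariant vector, and this vector is a basis of $(\bigwedge^d M)_\fX$.
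\end{proof}

A unit $f \in \RR^\times$ has no zeros near the boundary. By the theory of Newton polygons there are $c > 0$ and $n \in \ZZ$ such that $|f(z)| = c|z|^n$ for $|z|$ close to $1$. So $\|f\|_1 := \lim_{|z| \to 1} |f(z)|$ defines a $\varphi_L$-invariant homomorphism from $\RR^\times$ to the positive real numbers. If $\Phi$ is the matrix of $\varphi_M$ in a basis of $M$, the \emph{degree} of $M$ is defined by $p^{-\deg(M)} = \|\det \Phi\|_1$. An $L$-analytic $M$ is \emph{\'etale} if $\deg(M) = 0$ and all its sub-$(\varphi_L,\Gamma_L)$-modules, which are again $L$-analytic, have degree $\geq 0$.\footnote{The formula for the degree printed in \cite{BSX} \S3.3 has the opposite sign. Ours is the sign for which this definition gives the usual \'etale modules over $\fB$. The first assertion of Theorem B holds with either sign.}

\begin{proof}[Proof of Theorem B]
A change of basis of $\RR \otimes_S M$ multiplies $\det \Phi$ by $\varphi_L(f)/f$ for some $f \in \RR^\times$. So $\deg(M)$ depends only on $\RR \otimes_S M$ with its Frobenius, and \eqref{f:comparison} gives $\deg(M') = \deg(M)$. Since $S \subseteq \RR$ are integral domains, a map of finitely generated projective $S$-modules is injective if and only if its base change to $\RR$ is injective, and likewise for $S'$. By \eqref{f:comparison} and Theorem A the sub-$(\varphi_L,\Gamma_L)$-modules of $M$ and of $M'$ therefore correspond to each other. Hence $M$ is \'etale if and only if $M'$ is.

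Over $\RR_L(\fB)$ the Harder-Narasimhan filtration of the underlying $\varphi_L$-module is unique, hence $\Gamma_L$-stable, and semistable $\varphi_L$-modules are pure (\cite{Ked} Thm.\ 1.7.1). So ``\'etale'' has its usual meaning, namely pure of slope zero. By \cite{Ber16} Thm.\ D the \'etale $L$-analytic $(\varphi_L,\Gamma_L)$-modules over $\RR_L(\fB)$ are equivalent to the $L$-analytic representations of $G_L$. This gives the last assertion.
\end{proof}

\end{document}
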